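\documentclass[10pt]{amsart}

\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dn}{\downarrow}
\newcommand{\toP}{\xrightarrow[n\to\infty]{\PP}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}{Assumption}
\newtheorem{problem}{Open Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Power-law resolvents and clouds of outliers]{Power-law resolvents and clouds of outliers for very sparse non-Hermitian random matrices}
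\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X^n$ be an $n\times n$ matrix with i.i.d.\ entries and a fixed mean number $K>1$ of non-zero entries per row, the weights being symmetric and atomless. We show that outside an explicit disc, the resolvent of $X^n$ and the effect of a deformation are governed by the endpoints $\alpha<\beta$ of the interval $\{p>0: n\E|X^n_{11}|^p<|z|^p\}$.

First, the least singular value of $X^n-zI$ is $n^{-1/\beta+o(1)}$. The method also gives a lower bound when $K=o(n)$ diverges, however slowly. Second, for a deterministic rank-one deformation of any polynomial norm, with a mild spread condition on its vectors, we compute the logarithm of the characteristic polynomial to leading order. Such a deformation can create a cloud of order $\log n$ outliers, whose limiting distribution we identify. For deformations of bounded rank and norm, the classical outlier theorem holds outside an explicit radius $\rho_1\le1$. If the weights fluctuate strongly, it fails inside this radius, even for deformations whose norm tends to zero.

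The proofs combine fractional moments of the characteristic polynomial, a Riccati inequality for the resolvent when the edges are added one at a time, and the undetectable planting of a path.
\end{abstract}

\maketitle

\section{Introduction and main results}

A deformation of finite rank does not change the limiting spectral distribution of a classical random matrix, but it may detach a few eigenvalues from the bulk. For Hermitian models, this is the transition of Baik, Ben Arous and P\'ech\'e \cite{BBP}. For a matrix with centered i.i.d.\ entries having four moments, scaled so that the circular law holds, Tao \cite{Tao} proved that the outliers created by a bounded deformation approach the eigenvalues of the deformation that lie outside the unit disc; see also \cite{BC}. These results rest on the boundedness of the resolvent outside that disc.

For sparse matrices, such a bound follows from the universality theory of \cite{BvH} if the mean degree $K_n$ exceeds a power of $\log n$. Below that level, one avoids the resolvent. The reverse characteristic polynomial method of \cite{BCGZ} was adapted to directed Erd\H{o}s--R\'enyi graphs by Coste \cite{Coste}. Han \cite{Han} used it to treat deformations of these graphs with finitely many non-zero entries. Bordenave, Coste and Nadakuditi \cite{BCN} located the outliers of sparsely sampled low-rank matrices by the trace method. These outlier theorems concern the region beyond the radius given by the second moment of the entries. For unweighted graphs, that radius is the true spectral edge \cite{CZ}.

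Our starting point is the work of Hachem, Louvaris and Najim \cite{HLN}. They proved Tao's theorem under a second moment assumption whenever $K_n\to\infty$, and computed the overlap of the outlier eigenvector for sub-Gaussian entries and $K_n\gg\log^9n$. They ask what happens when $K_n$ is bounded and when the deformation is unbounded \cite[Open Problems 1 and 3]{HLN}. They also single out lower bounds on the least singular value of $X^n-zI$, for $|z|>1$ and small $K_n$, as a much harder question \cite[Open Problem 4]{HLN}.

We address these three questions and find that the dense picture does not persist. At bounded degree, the resolvent is in general unbounded: it grows like a power of $n$, which we determine. A rank-one deformation need not create only one outlier: it can create a number of order $\log n$, and we find their limiting distribution. Both effects come from directed paths of length of order $\log n$ with atypical weights.

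The two exponents $\alpha$ and $\beta$ in our results are familiar from random recursions and the smoothing transform \cite{Kesten,DL,Gui}. The minimization over fractional moments appears for directed polymers with complex weights \cite{DES}, and fractional moments of resolvents go back to \cite{AM}. For directed random graphs, Metz and Neri \cite{MN} derived a smoothing equation for eigenvector entries by the cavity method, and predicted localization when the fourth moment of its solution diverges. Those works on recursions concern infinite trees, whereas the paths that matter here can be longer than the typical distance in the graph.

The results also bear on May's model $\dot x=(X^n-rI)x$ of a large ecosystem \cite{May}. With Gaussian interactions and a bounded number of partners per species, a stable system amplifies some perturbations by a power of $n$, whatever its stability margin. With strongly fluctuating interactions, a vanishingly weak mean-field coupling changes the spectral radius by a macroscopic amount.

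\subsection{Notations}
For an $n\times n$ matrix $M$, we denote by $s_1(M)\ge\dots\ge s_n(M)$ its singular values, by $\rho(M)$ its spectral radius, by $\|M\|$ its operator norm and by $\|M\|_{S_p}$ its Schatten norm. We put $|M|=(M^\star M)^{1/2}$ and
\[
D_M(z)=\det(I-M/z).
\]
For $x\in\C^n$, $\|x\|$ is the Euclidean norm, $\|x\|_q^q=\sum_i|x_i|^q$ for $q>0$, and $x^\dn_k$ is the $k$-th largest of the numbers $|x_i|$. The canonical basis is $(e_i)$.

We abbreviate ``with probability tending to one'' to w.h.p. For non-negative random variables, $T_n\prec T_n'$ means that $T_n\le n^\eps T'_n$ w.h.p.\ for each $\eps>0$. We write $T_n=n^{a+o(1)}$ if $n^a\prec T_n\prec n^a$. ``Tight'' means bounded in probability as $n\to\infty$. The constant $C$ does not depend on $n$ and may change from line to line.

\subsection{Main results}

\subsubsection{The model}
Let $\chi$ be a complex random variable with $\E\chi=0$ and $\E|\chi|^2=1$, and let $1\le K_n\le n$. As in \cite{HLN}, set
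\[
X^n_{ij}=\frac{1}{\sqrt{K_n}}B^n_{ij}A^n_{ij},\qquad 1\le i,j\le n,
\]
where the $A^n_{ij}$ are copies of $\chi$, the $B_{ij}^n$ are Bernoulli variables with parameter $K_n/n$, and all are independent. Except in Theorem \ref{thm:schatten}, we work at bounded degree.

\begin{ass}\label{ass:K}
$K_n=K>1$ is fixed. The law of $\chi$ is symmetric and has no atom.
\end{ass}

Under this assumption, define
\[
m(p)=n\E|X^n_{11}|^p=K^{1-p/2}\,\E|\chi|^p\in(0,\infty],\qquad
\rho_0=\min_{0<p\le2}m(p)^{1/p},\qquad \rho_1=\min_{1\le p\le2}m(p)^{1/p}.
\]
The function $\log m$ is convex, $m(0+)=K$ and $m(2)=1$, so $0<\rho_0\le\rho_1\le1$. For $r>\rho_0$, the set $\{p>0:m(p)<r^p\}$ is an interval. We denote its endpoints by $\alpha(r)$ and $\beta(r)$, and set $\gamma(r)=\min(\beta(r),2)$. Thus
\[
0<\alpha(r)<\gamma(r)\le\beta(r)\le\infty .
\]

We record some elementary facts. The function $\varphi(t)=t\log m(1/t)$ is convex, and $1/\beta(r)$ and $1/\alpha(r)$ are the endpoints of $\{\varphi<\log r\}$. Hence $1/\beta$ is a convex and $1/\alpha$ a concave function of $\log r$, and both are continuous. We have $\beta(r)>1$ if and only if $r>\rho_1$, and $\beta(r)>2$ implies $r>1$. Finally, for $0<p<2$,
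\begin{equation}\label{eq:H}
\varphi'(1/p)=\log K-H(p),\qquad\text{where}\quad H(p)=\E\Big[\frac{|\chi|^p}{\E|\chi|^p}\log\frac{|\chi|^p}{\E|\chi|^p}\Big].
\end{equation}
In particular, $\rho_0<\rho_1$ if and only if $\log K<H(1)$.

For $r>\rho_0$, the number of eigenvalues of $X^n$ of modulus at least $r$ is tight, and it is zero with probability bounded away from $0$ (Lemma \ref{lem:det}). The region $|z|>\rho_0$ therefore lies outside the bulk. We make no claim about the disc $|z|\le\rho_0$.

\subsubsection{The least singular value}

\begin{thm}\label{thm:smin}
Let Assumption \ref{ass:K} hold. For every fixed $z\in\C$ with $|z|>\rho_0$,
\[
s_n(X^n-zI)=n^{-1/\beta(|z|)+o(1)} .
\]
\end{thm}

The exponent $1/\beta(|z|)$ is positive unless $|\chi|\le|z|\sqrt K$ almost surely. For Gaussian weights, it is positive for all $K$ and $z$. The hardest part of the theorem is the lower bound when $\beta>2$. It is a consequence of the next result, which needs no symmetry and also covers diverging degrees.

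\begin{thm}\label{thm:schatten}
Let $K_n=o(n)$, and assume that $K_n\to\infty$ or that $\chi$ has no atom. Let $p>2$ and $|z|>1$ satisfy
\[
\E|\chi|^p\log(e+|\chi|)<\infty\qquad\text{and}\qquad \limsup_{n\to\infty} K_n^{1-p/2}\,\E|\chi|^p<|z|^p .
\]
Then the sequence $\frac1n\sum_{i=1}^n s_i(X^n-zI)^{-p}$ is tight. In particular, $s_n(X^n-zI)\succ n^{-1/p}$.
\end{thm}

\begin{rem}
Suppose that $K_n\to\infty$, $K_n=o(n)$, $|z|>1$, and that $\chi$ has all its moments. Theorem \ref{thm:schatten} then gives $s_n(X^n-zI)\ge n^{-o(1)}$. No better bound holds in this generality, even for Gaussian weights. Indeed, given $\eps_n\to0$, Theorem \ref{thm:smin} and a diagonal argument provide $K_n\to\infty$ such that $s_n(X^n-zI)\le n^{-\eps_n}$ w.h.p. In particular, the constant lower bound used in \cite{HLN} fails for some diverging degrees.
\end{rem}

\begin{cor}\label{cor:transient}
Let Assumption \ref{ass:K} hold and let $\rho_0<r'<r$. Conditionally on the event $\rho(X^n)\le r'$, whose probability is bounded away from zero,
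\[
\sup_{t\ge0}\big\|e^{t(X^n-rI)}\big\|=n^{1/\beta(r)+o(1)} .
\]
\end{cor}

\subsubsection{Rank-one deformations of arbitrary size}
Let $E^n=u^n(v^n)^\star$ be deterministic, let $Y^n=X^n+E^n$, and let $N_n(r)$ be the number of eigenvalues of $Y^n$ of modulus greater than $r$. The relevant size of $E^n$ is not its operator norm. For $x,y\in\C^n$ and $r>\rho_0$, set
\begin{equation}\label{eq:size}
[x,y]_r=\max_{1\le k,l\le n}x^\dn_k\,y^\dn_l\,f_r\Big(\frac{kl}n\Big),\qquad f_r(t)=\min\big(t^{1/\alpha(r)},t^{1/\gamma(r)}\big).
\end{equation}

\begin{ass}\label{ass:E}
There exist $C>0$ and $\delta_0\in(0,1)$ such that $0<\|E^n\|\le n^C$, and such that $x^\dn_{\lceil n^{\delta_0}\rceil}\ge n^{-o(1)}x^\dn_1$ for $x=u^n$ and for $x=v^n$.
\end{ass}

Some spread is needed. If $u^n=e_1$, then with positive probability the first column of $X^n$ vanishes, and then $D_{Y^n}=D_{X^n}D_{E^n}$ for every $v^n$.

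\begin{thm}\label{thm:cloud}
Let Assumptions \ref{ass:K} and \ref{ass:E} hold, and put $M_n(r)=\max\{1,\,|\tr E^n|,\,[u^n,v^n]_r\}$. For every $r>\rho_0$,
\begin{equation}\label{eq:main}
\frac1{\log n}\int_0^{2\pi}\Big|\log|D_{Y^n}(re^{it})|-\log M_n(r)\Big|\,dt\toP0 .
\end{equation}
Suppose moreover that $\Lambda(r)=\lim_n\log M_n(r)/\log n$ exists for all $r>\rho_0$. Then
\[
\frac1{\log n}\sum_{i=1}^n\delta_{\lambda_i(Y^n)}\toP\frac1{2\pi}\Delta\big[\Lambda(|z|)\big]\qquad\text{vaguely on }\{|z|>\rho_0\},
\]
and $N_n(r)/\log n\to-r\Lambda'(r)$ in probability at every $r>\rho_0$ where $\Lambda$ is differentiable.
\end{thm}

The limit is explicit for flat vectors.

\begin{cor}\label{cor:flat}
Let Assumption \ref{ass:K} hold. Suppose that $u^n$ has $n^{a+o(1)}$ non-zero entries, all of the same modulus, and likewise $v^n$ with $n^{b+o(1)}$ entries, where $a,b\in(0,1]$. Suppose that $\|E^n\|=n^{g+o(1)}$ and $|\tr E^n|\le n^{o(1)}$. Put $c=a+b$, and let $p(r)=\alpha(r)$ if $c\le1$ and $p(r)=\gamma(r)$ if $c>1$. Then
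\[
\Lambda(r)=\max\Big\{0,\ g-\frac c2+\frac{c-1}{p(r)}\Big\},
\]
and at every $r>\rho_0$ such that $\Lambda(r)>0$ and $p(r)<2$,
\[
\frac{N_n(r)}{\log n}\toP\frac{c-1}{H(p(r))-\log K}.
\]
This limit is positive if $c\ne1$.
\end{cor}

\begin{proof}[Proof of Corollary \ref{cor:flat} given Theorem \ref{thm:cloud}]
Since $f_r$ increases, the maximum in \eqref{eq:size} is attained when $k$ and $l$ are the sizes of the supports. This gives $\Lambda$. If $p(r)<2$, then $\varphi(1/p(r))=\log r$. By convexity, $\varphi'$ is positive at $1/\alpha(r)$ and negative at $1/\beta(r)$. It remains to differentiate and use \eqref{eq:H}.
\end{proof}

Taking $c<1$, disjoint supports and $g$ large, we see that clouds of order $\log n$ outliers occur for every $K$ and every law allowed by Assumption \ref{ass:K}. By comparison, the rank-one deformation of norm $\sqrt n$ studied in \cite[Theorem 1.11]{Tao} creates a tight number of outliers at a fixed distance from the unit disc.

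\subsubsection{Bounded deformations and their eigenvectors}

\begin{thm}\label{thm:bounded}
Let Assumption \ref{ass:K} hold.
\begin{enumerate}[label=(\alph*)]
\item Let $E^n$ be deterministic, with bounded rank and bounded norm. For every $r>\rho_1$,
\[
\sup_{|z|\ge r}\big|D_{X^n+E^n}(z)-D_{X^n}(z)D_{E^n}(z)\big|\toP0 .
\]
\item Suppose that $\log K<H(1)$. Let $E^n$ have rank one, all its entries having the same modulus, and let $\|E^n\|=n^{o(1)}$. For every $r\in(\rho_0,\rho_1)$,
\[
\frac{N_n(r)}{\log n}\toP\frac1{H(\beta(r))-\log K}>0 .
\]
\end{enumerate}
\end{thm}

By (a) and Hurwitz's theorem, the eigenvalues of $X^n+E^n$ beyond $\rho_1$ are asymptotically those of $E^n$ together with the few eigenvalues that $X^n$ has there. Part (b) is the case $c=2$, $g=0$ of Corollary \ref{cor:flat}, since $\beta(r)<1$ for $r<\rho_1$. It allows $\|E^n\|=1/\log n$. For such a deformation, $\rho(Y^n)\ge\rho_1-\eps$ w.h.p., although $\rho(X^n)\le\rho_0+\eps$ with probability bounded away from zero.

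\begin{rem}
The condition in (b) requires strongly fluctuating weights or a small degree. For real Gaussian weights, it reads $K<1.32\ldots$ If $\log|\chi|$ is Gaussian with variance $\sigma^2$, then $H(p)=\sigma^2p^2/2$ and the condition is $\sigma^2>2\log K$. In that case, about $2\log n/(\sigma^2-2\log K)$ eigenvalues gather on the circle of radius $\rho_1$, and the others have a smooth limiting density in the annulus $\rho_0<|z|<\rho_1$.
\end{rem}

When $\rho_1<1$, part (a) produces outliers $\theta$ inside the unit disc. There the overlap $1-|\theta|^{-2}$ found in \cite{HLN} would be negative. The overlap decays as a power of $n$ instead.

\begin{thm}\label{thm:vector}
Let Assumption \ref{ass:K} hold. Let $E^n=u^n(v^n)^\star$, where $|u^n_i|=n^{-1/2}$ for all $i$, $\|v^n\|\le C$, and $(v^n)^\star u^n=\theta$ is fixed with $|\theta|>\rho_1$. Put $\gamma=\gamma(|\theta|)\in(1,2]$. W.h.p., $Y^n$ has exactly one eigenvalue $\lambda_n$ within distance $1/\log n$ of $\theta$. This eigenvalue and its unit right eigenvector $\tilde u^n$ satisfy
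\[
|\lambda_n-\theta|\prec n^{1/\gamma-1}\qquad\text{and}\qquad|\langle\tilde u^n,u^n\rangle|^2=n^{1-2/\gamma+o(1)} .
\]
\end{thm}

Section \ref{sec:frac} contains the upper bounds that use moments of order at most two. Theorem \ref{thm:schatten} is proved in Section \ref{sec:schatten}, and the lower bounds on the resolvent in Section \ref{sec:plant}. Section \ref{sec:proofs} completes the proofs. From now on we drop the superscript $n$ and write
\[
Z=X/z,\qquad G=G(z)=(I-Z)^{-1}.
\]

\section{Fractional moments of the characteristic polynomial}\label{sec:frac}

Assumption \ref{ass:K} holds in this section. For $x,y\in\C^n$, define the following polynomial in $1/z$:
\[
h_{x,y}(z)=y^\star\big(\adj(I-Z)-D_X(z)I\big)x=D_X(z)\,y^\star(G-I)x .
\]

\begin{lem}\label{lem:frac}
Let $0<q\le2$ and $m(q)<r^q$. There exists $C$ such that, for all deterministic $x,y$,
\[
\E\sup_{|z|\ge r}|D_X(z)|^q\le C,\qquad \E\sup_{|z|\ge r}|h_{x,y}(z)|^q\le\frac Cn\|x\|_q^q\|y\|_q^q .
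\]
\end{lem}

\begin{proof}
Choose $r'<r$ with $\varkappa=m(q)/r'^q<1$. The functions $|D_X|^q$ and $|h_{x,y}|^q$ are subharmonic in $1/z$, so their suprema are at most $C$ times their means on $|z|=r'$. It suffices to prove the bounds at one point of that circle.

For a set $F$ of directed edges, let $w(F)=\prod_{(i,j)\in F}Z_{ij}$, so that $\E|w(F)|^q=(\varkappa/n)^{|F|}$. Multiplying the entries by independent random signs preserves the law of $Z$ and makes distinct monomials orthogonal. By Jensen's inequality, for all deterministic coefficients $c_F$,
\begin{equation}\label{eq:chaos}
\E\Big|\sum_Fc_Fw(F)\Big|^q\le\E\Big(\sum_F|c_Fw(F)|^2\Big)^{q/2}\le\sum_F|c_F|^q(\varkappa/n)^{|F|}.
\end{equation}
We have $D_X=\sum_F\pm w(F)$, where $F$ ranges over the families of vertex-disjoint cycles, loops included. At most $n^k$ of these families have $k$ edges. This gives the first bound.

For $i\ne j$, the entry $\adj(I-Z)_{ij}$ is a sum of terms $\pm w(F)$, where $F$ consists of a self-avoiding path from $i$ to $j$ and a family of cycles disjoint from it. The set $F$ determines $(i,j)$, and for given $(i,j)$ at most $kn^{k-1}$ such sets have $k$ edges. The diagonal entries contribute to $h_{x,y}$ a sum over families of cycles, with coefficients $\pm\sum_{i\in F}\bar y_ix_i$. If $F$ has $k$ edges, the $q$-th power of the modulus of this coefficient is at most $k\sum_{i\in F}|x_iy_i|^q$. At most $kn^{k-1}$ such families contain a given vertex. Hence \eqref{eq:chaos} yields
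\[
\E|h_{x,y}|^q\le\frac1n\sum_{k\ge1}k^2\varkappa^k\sum_{i,j}|y_ix_j|^q. \qedhere
\]
\end{proof}

\begin{cor}\label{cor:size}
For $r>\rho_0$ and $\eps>0$, there exists $\delta>0$ such that, for all large $n$ and all deterministic $x,y$,
\[
\PP\Big\{\sup_{|z|\ge r}|h_{x,y}(z)|>n^\eps[x,y]_r\Big\}\le n^{-\delta}.
\]
\end{cor}

\begin{proof}
For $k$ a power of two, let $x^{(k)}$ be the restriction of $x$ to the coordinates whose rank, by decreasing modulus, lies in $[k,2k)$. Then $\|x^{(k)}\|_q\le k^{1/q}x^\dn_k$. Decompose $y$ in the same way. Fix $q_1,q_2\in(\alpha(r),\gamma(r))$ whose inverses are within $\eps/3$ of $1/\alpha(r)$ and $1/\gamma(r)$ respectively. For each pair $(k,l)$, one of these two exponents satisfies $(kl/n)^{1/q}\le n^{\eps/3}f_r(kl/n)$. By Lemma \ref{lem:frac} and Markov's inequality, $\sup_{|z|\ge r}|h_{x^{(k)},y^{(l)}}|\le n^{2\eps/3}[x,y]_r$ outside an event of probability $Cn^{-\eps\alpha(r)/3}$. There are $O(\log^2n)$ pairs.
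\end{proof}

\begin{lem}\label{lem:det}
Fix $z$ with $r=|z|>\rho_0$.
\begin{enumerate}[label=(\alph*)]
\item The sequence $1/D_X(z)$ is tight.
\item The number of eigenvalues of $X$ of modulus at least $r$ is tight, and $\liminf_n\PP\{\rho(X)<r\}>0$.
\item Uniformly in deterministic $x$ and $i$, we have $|(Gx)_i|\succ|x_i|$ and $|(x^\star G)_i|\succ|x_i|$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $q\in(\alpha(r),\gamma(r))$, and let $\varkappa<1$ be as in the proof of Lemma \ref{lem:frac}.

(a) For $j<k$, let $\Pi_{j,k}=\prod(1-w(\mathcal C))$, the product being over the cycles $\mathcal C$ with $j<|\mathcal C|\le k$. Let $\mathcal E_k$ be the event that the cycles of length at most $k$ in the graph of $B$ are vertex-disjoint. It holds w.h.p., because two intersecting cycles have more edges than vertices. On $\mathcal E_k$, the product $\Pi_{j,k}$ is the part of the expansion of $D_X$ in which all cycles have length in $(j,k]$. By \eqref{eq:chaos},
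\[
\E\big[|D_X-\Pi_{0,k}|^q;\mathcal E_k\big]\le C\varkappa^k,\qquad\E\big[|\Pi_{j,k}-1|^q;\mathcal E_k\big]\le C\varkappa^j .
\]
Given $\eps>0$, we make three choices, each of which fails with probability at most $\eps$ for large $n$. First choose $j$, independent of $k$, so that $|\Pi_{j,k}|\ge1/2$. The product $\Pi_{0,j}$ has a tight number of non-trivial factors, and given $B$ each has one of $j$ fixed atomless laws. So we can choose $\delta>0$ with $|\Pi_{0,j}|\ge4\delta$. Finally choose $k$ so that $|D_X-\Pi_{0,k}|\le\delta$. Then $|D_X|\ge\delta$.

(b) Tightness follows from Jensen's formula and Lemma \ref{lem:frac} at a radius slightly smaller than $r$. Let $\mathcal N_k$ be the decreasing event that the graph has no cycle of length at most $k$. By Harris's inequality, $\PP(\mathcal N_k)$ is bounded away from zero, and conditioning on $\mathcal N_k$ lowers the probability that a given set of edges is present. The proof of Lemma \ref{lem:frac} therefore gives $\E[\sup_{|\zeta|\ge r}|D_X(\zeta)-1|^q\mid\mathcal N_k]\le C\varkappa^k$. For large $k$ this is at most $1/2$, and then $\PP\{\rho(X)<r\mid\mathcal N_k\}\ge1/2$.

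(c) Let $D^{(i)}$ be the principal minor of $I-Z$ obtained by deleting the index $i$. Since $D^{(i)}=D_X+h_{e_i,e_i}$, we have $D^{(i)}/D_X\to1$ in probability. If $x_iD^{(i)}\neq0$, Cramer's rule and an expansion along row $i$ give
\[
D_X\,(Gx)_i=x_iD^{(i)}\Big(1+\sum_{l\ne i}c_lZ_{il}\Big),
\]
where the $c_l$ are independent of row $i$. The number of non-zero terms is tight. If $|c_l|\le n^{-\eps}$ whenever $B_{il}=1$, the bracket tends to one. Otherwise, we condition on everything except one weight $A_{il}$ with $B_{il}=1$ and $|c_l|>n^{-\eps}$. As $\chi$ has no atom, $\sup_a\PP\{|\chi-a|\le\eta\}\to0$ when $\eta\to0$, so the bracket has modulus at least $n^{-2\eps}$ w.h.p. The second estimate follows by transposition.
\end{proof}

\section{Proof of Theorem \ref{thm:schatten}}\label{sec:schatten}

Inequality \eqref{eq:chaos} is false for exponents above two. We instead add the edges one at a time and follow several norms of the resolvent. Sharp constants are needed only for the entrywise norms, which satisfy a Riccati inequality. The row norms and the Schatten norm then satisfy linear inequalities.

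\subsection{Two Taylor estimates}
For a differentiable real function $\Phi$, write $\Phi'(x)[y]$ for its derivative at $x$ in the direction $y$. Let $p>2$, $\eps>0$, and let $\Phi=\|\cdot\|^p$ on a Euclidean space. Then
\begin{equation}\label{eq:taylor}
\Phi(x+y)\le\Phi(x)+\Phi'(x)[y]+C_\eps\|x\|^{p-2}\|y\|^2+(1+\eps)\|y\|^p .
\end{equation}
This is Taylor's formula when $\|y\|/\|x\|$ is bounded, and it is clear when this ratio is large. We also need a matrix version, in the spirit of the noncommutative Rosenthal inequality \cite{JX}.

\begin{lem}\label{lem:taylor}
Let $p>2$ and $\Phi=\|\cdot\|_{S_p}^p$. For every matrix $G$ and every rank-one matrix $\Gamma$,
\[
\Phi(G+\Gamma)\le\Phi(G)+\Phi'(G)[\Gamma]+C_p\Big(\tr\big(|G|^{p-2}\Gamma^\star\Gamma\big)+\tr\big(|G^\star|^{p-2}\Gamma\Gamma^\star\big)+\|\Gamma\|^p\Big).
\]
\end{lem}

\begin{proof}
Let $A=\left(\begin{smallmatrix}0&G\\G^\star&0\end{smallmatrix}\right)$, $B=\left(\begin{smallmatrix}0&\Gamma\\\Gamma^\star&0\end{smallmatrix}\right)$, and $A_t=A+tB$ for $t\in[0,1]$. Then $B^2=b^2P$, where $b=\|\Gamma\|$ and $P$ is the projection on the two-dimensional range of $B$. Let $g(x)=px|x|^{p-2}$. In an eigenbasis of $A_t$, with eigenvalues $a_k$,
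\[
\frac{d^2}{dt^2}\tr|A_t|^p=\sum_{k,l}\frac{g(a_k)-g(a_l)}{a_k-a_l}|B_{kl}|^2\le2p(p-1)\,b^2\tr\big(P|A_t|^{p-2}\big),
\]
where the quotient means $g'(a_k)$ if $a_k=a_l$. Put $w=(p-2)/2$, and define $\kappa\ge b$ by $\kappa^{2w}=\tr(P|A|^{2w})+b^{2w}$. It suffices to show that $\||A_t|^wy\|\le C\kappa^w$ for unit vectors $y$ in the range of $P$.

Let $L=|A|+\kappa I$. By Jensen's inequality, such vectors satisfy $\|L^\sigma y\|\le C\kappa^\sigma$ for $0\le\sigma\le w$. Hence $\|L^\sigma Bx\|\le C\kappa^{\sigma+1}\|x\|$ for all $x$, and so
\[
\|L^\sigma A_tx\|\le C\|L^{\sigma+1}x\|,\qquad0\le\sigma\le w .
\]
The case $\sigma=0$ and the L\"owner--Heinz inequality give $\||A_t|^\sigma x\|\le C\|L^\sigma x\|$ for $0\le\sigma\le1$. Write $w=j+\sigma$, with $j$ an integer and $0\le\sigma<1$. Then
\[
\||A_t|^wy\|=\||A_t|^\sigma A_t^jy\|\le C\|L^\sigma A_t^jy\|\le C\|L^wy\|\le C\kappa^w . \qedhere
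\]
\end{proof}

\subsection{The edge process}
Let $\xi=\chi/(z\sqrt{K_n})$, let $\xi_{ij}$ be independent copies of $\xi$, and let $\tau_{ij}$ be independent and uniform on $[0,n/K_n]$. Set $Z(t)_{ij}=\xi_{ij}\1_{\tau_{ij}\le t}$, so that $Z(1)$ has the law of $X/z$. For $t\le1$, a pair that is not yet present appears at rate at most $K'/n$, where $K'=nK_n/(n-K_n)$, and its weight is independent of the past. Let $\psi(x)=|x|^p\log(e+|x|)$. The hypotheses provide $\varkappa<1$ such that, for large $n$,
\[
K'\E|\xi|^2\le\varkappa,\qquad K'\E|\xi|^p\le\varkappa,\qquad K'\E\psi(\xi)\le C .
\]

In this section $G=(I-Z(t))^{-1}$, with columns $c_i$ and rows $r_j$. Fix $\eta\in(0,1/2]$. We call a jump at $(i,j)$ with weight $\xi$ \emph{resonant} if $|1-\xi G_{ji}|<\eta$. At a non-resonant jump, the Sherman--Morrison formula gives
\[
G\longmapsto G+\Gamma,\qquad\Gamma=\zeta\,c_ir_j,\qquad\zeta=\frac{\xi}{1-\xi G_{ji}} .
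\]
At a resonant jump, we set $\zeta=0$ and stop the process. In both cases $|\zeta|\le|\xi|/\eta$ and $|\zeta-\xi|\le|G_{ji}||\xi|^2/\eta$. Since $\E\xi=0$, the mean of $\zeta$ over the new weight satisfies
\begin{equation}\label{eq:zeta}
|\E\zeta|\le|G_{ji}|\,\E|\xi|^2/\eta .
\end{equation}
We follow the functionals
\[
F_q=\frac1n\sum_{k,l}|G_{kl}|^q\quad(q=2,p),\qquad\Psi=\frac1n\sum_{k,l}\psi(G_{kl}),
\]
\[
R=\frac1n\sum_k\|r_k\|^p,\qquad R^\dagger=\frac1n\sum_l\|c_l\|^p,\qquad S=\frac1n\|G\|_{S_p}^p .
\]
Note that $F_p\le R\le S$ and $R^\dagger\le S$. Put $\varkappa'=(1+\varkappa)/2$ and $M=2/(1-\varkappa')$. Let $N=N_n\to\infty$ be any sequence with $N\le\log\log n$. We stop the process at time $1$, or earlier as soon as one of the following occurs:
\begin{enumerate}[label=(\roman*)]
\item $R+R^\dagger+\Psi>N$ or $S>N^3$;
\item $\max(F_2,F_p)>M$;
\item a jump is resonant.
\end{enumerate}
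Denote this stopping time by $\tau$. We bound the probabilities of the three exits in turn. All rates below are computed before $\tau$, where $\|G\|\le(nN^3)^{1/p}$. Constants may depend on $\eta$ and $M$, but not on $N$.

\medskip\noindent\textbf{Step 1: two negligible terms.}
The mean rate of change of $G$ is $G\mathcal AG$, where $|\mathcal A_{ij}|\le C|G_{ji}|/n$ by \eqref{eq:zeta}. Thus $\|\mathcal A\|\le\|\mathcal A\|_{S_2}\le Cn^{-1/2}$. As $p>2$, there is $\delta>0$ with
\[
\|G\mathcal AG\|_{S_q}\le n^{-\delta}\|G\|_{S_q},\qquad q=2,p .
\]
By H\"older's inequality, each of our functionals $\Phi$ satisfies
\begin{equation}\label{eq:linear}
|\Phi'(G)[G\mathcal AG]|\le Cn^{-\delta}N^3\log n=o(1).
\end{equation}
Next, let $Q=\frac1n\sum_{k,l}|G_{kl}|^{p-2}|\Gamma_{kl}|^2$. The sum of $Q$ over the jumps grows at mean rate at most
\begin{equation}\label{eq:cross}
\frac C{n^2}\sum_{k,l}|G_{kl}|^{p-2}\|r_k\|^2\|c_l\|^2\le\frac C{n^2}(nF_p)^{1-2/p}(n^2RR^\dagger)^{2/p}\le Cn^{2/p-1}N^2 .
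\end{equation}

\medskip\noindent\textbf{Step 2: the exit (i).}
Let $\mathcal L$ denote the generator. A jump changes $r_k$ by $\zeta G_{ki}r_j$. By \eqref{eq:taylor} and \eqref{eq:linear},
\[
\mathcal LR\le o(1)+\frac C{n^2}\sum_{k,i,j}\Big(\|r_k\|^{p-2}|G_{ki}|^2\|r_j\|^2+|G_{ki}|^p\|r_j\|^p\Big)=o(1)+C(F_2+F_p)R ,
\]
and the same holds for $R^\dagger$. The function $\psi$ satisfies
\begin{gather*}
\psi(x+y)\le\psi(x)+\psi'(x)[y]+C|x|^{p-2}\log(e+|x|)|y|^2+C\psi(y),\\
\psi(\zeta xy)\le C\psi(\xi)\big(\psi(x)|y|^p+|x|^p\psi(y)\big).
\end{gather*}
Together with \eqref{eq:linear} and \eqref{eq:cross}, this gives $\mathcal L\Psi\le o(1)+CF_p\Psi$. Finally, we apply Lemma \ref{lem:taylor} and the identities $\sum_jr_j^\star r_j=G^\star G$ and $\sum_ic_ic_i^\star=GG^\star$ to get
\[
\mathcal LS\le o(1)+CF_2S+CRR^\dagger\le CS+CN^2 .
\]
Dynkin's formula and Gr\"onwall's lemma yield $\E(R+R^\dagger+\Psi)(\tau)\le C$ and $\E S(\tau)\le CN^2$. The exit (i) therefore has probability at most $C/N$.

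\medskip\noindent\textbf{Step 3: the exit (ii).}
Let $q\in\{2,p\}$, and fix $\eps>0$ with $(1+\eps)\varkappa<\varkappa'$. By \eqref{eq:taylor}, or by expanding the square if $q=2$, a jump increases $F_q$ by at most
\[
F_q'(G)[\Gamma]+C_\eps Q+(1+\eps)J,\qquad J=\frac1n|\zeta|^q\|c_i\|_q^q\|r_j\|_q^q .
\]
The sum of the terms $Q$ tends to zero in probability by \eqref{eq:cross}.

The first term equals $\frac qn\Re\big(\zeta(G\Xi^\star G)_{ji}\big)$, where $\Xi_{kl}=|G_{kl}|^{q-2}G_{kl}$. Its mean rate is $o(1)$ by \eqref{eq:linear}. For both values of $q$ we have $\|\Xi\|_{S_2}^2\le(nM)^{2-2/p}$, so the mean rate of its square is at most
\[
Cn^{-3}\|G\|^4\|\Xi\|_{S_2}^2\le Cn^{2/p-1}N^6=o(1).
\]
By Doob's inequality, the partial sums of these terms tend to zero in probability, uniformly on $[0,\tau]$.

It remains to treat $J$. Let $T=n^{1/(10p)}$. Call a jump \emph{ordinary} if $\|c_i\|,\|r_j\|,|\xi|\le T$ and $|G_{ji}|\le T^{-2}$. We claim that
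\begin{equation}\label{eq:heavy}
\frac1n\sum_{i:\,\|c_i\|>T}\|c_i\|_q^q\le T^{-(p-2)/2}R^\dagger+\frac{2\Psi}{\log T}=o(1).
\end{equation}
For $q=2$, this follows from $\|c_i\|^2\le T^{2-p}\|c_i\|^p$. For $q=p$, the entries of modulus above $\sqrt T$ contribute at most $2\Psi/\log T$. The other entries of column $i$ contribute at most $T^{(p-2)/2}\|c_i\|^2\le T^{-(p-2)/2}\|c_i\|^p$ to $\|c_i\|_p^p$. The same bound holds for the rows.

At most $nMT^4$ pairs satisfy $|G_{ji}|>T^{-2}$. With \eqref{eq:heavy}, this shows that the sum of $J$ over the jumps that are not ordinary grows at mean rate at most
\[
o(1)+C\,\E\big[|\chi|^q\1_{|\chi|>T}\big]+CT^{4+2p}/n=o(1).
\]
For an ordinary jump, $|\zeta|\le|\xi|/(1-1/T)$ and $J\le CT^{3p}/n=o(1)$. The sum of $J$ over these jumps thus grows at mean rate at most $(\varkappa+o(1))F_q^2$, and its martingale part has variance $o(1)$.

We have shown that, uniformly in $t\le\tau$,
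\[
F_q(t)\le1+o_{\PP}(1)+\varkappa'\int_0^tF_q(s)^2\,ds .
\]
Comparison with the equation $y'=\varkappa'y^2$ gives $F_q(\tau)\le(1-\varkappa')^{-1}+o_\PP(1)$. So the exit (ii) has probability $o(1)$.

\medskip\noindent\textbf{Step 4: the exit (iii).}
If $K_n\to\infty$, take $\eta=1/2$. A resonant jump has $|\xi G_{ji}|\ge1/2$, so these jumps occur at rate at most $2^pMK'\E|\xi|^p$, which tends to zero.

If $\chi$ has no atom, put $\varpi(\eta)=\sup_{g\ne0}|g|^{-2}\,\PP\{|1-g\chi|<\eta\}$. This quantity tends to zero with $\eta$. Indeed, the values $|g|\le g_0$ contribute at most $4\E[|\chi|^2\1_{|\chi|\ge1/(2g_0)}]$, and the others at most $g_0^{-2}\sup_a\PP\{|\chi-a|<\eta/g_0\}$. Resonant jumps occur at rate at most $M\varpi(\eta)$, and $M$ does not depend on $\eta$.

\medskip
If no exit occurs, $I-Z(1)$ is invertible and $S(1)\le N^3$. Letting $n\to\infty$, and then $\eta\to0$ in the second case, we obtain $\frac1n\|(I-X/z)^{-1}\|_{S_p}^p\le N_n^3$ w.h.p. Since $N_n$ may diverge arbitrarily slowly, this is the required tightness. \qed

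\section{Comparison with a planted model}\label{sec:plant}

To bound the resolvent from below, we insert a path with tilted weights. This does not change the law of $X$ asymptotically, and the effect of the path on the resolvent can be computed. The use of an undetectable perturbation to bound fluctuations from below is in the spirit of \cite{Chatterjee}.

Let Assumption \ref{ass:K} hold. Fix $z$ with $r=|z|>\rho_0$, and write $\alpha=\alpha(r)$ and $\beta=\beta(r)$. Let $U,V,W$ be disjoint deterministic subsets of $\{1,\dots,n\}$ with
\[
|U|=n^{a+o(1)},\qquad|V|=n^{b+o(1)},\qquad|W|\ge n-n/\log^2n,\qquad a,b\in(0,1].
\]
Put $c=a+b$. We consider two cases:
\[
\text{(I)}\quad c\le1,\quad\omega=\frac{c-1}\alpha;\qquad\qquad\text{(II)}\quad c>1,\quad\beta<\infty,\quad\omega=\frac{c-1}\beta .
\]

\begin{prop}\label{prop:lower}
Let $x,y$ be deterministic vectors such that $|x_i|\ge1$ on $U$, $|y_i|\ge1$ on $V$, and
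\[
\max_{i\in U\cup W}|x_i|+\max_{i\in V\cup W}|y_i|+[x,e_1]_r+[e_1,y]_r\le n^{o(1)} .
\]
In both cases, for every deterministic complex sequence $(\zeta_n)$,
\[
|y^\star Gx-\zeta_n|\succ n^\omega,\qquad\max_i|(Gx)_i|\succ n^\omega,\qquad\max_{i,j}|G_{ij}|\succ n^\omega .
\]
\end{prop}

\subsection{The planted path}
In case (I), fix $p\in(0,\alpha)$ and $0<\eps<\min(a,b)$. In case (II), fix $p>\beta$ and $0<\eps<c-1$. By convexity, $m(p)>r^p$. Let $\nu$ be the law of $\chi$, and let $\phi$ be the probability density with respect to $\nu$ that is proportional to $|x|^p\1_{1/L\le|x|\le L}$. Define
\[
\mathfrak s=\log K-\int\phi\log\phi\,d\nu,\qquad\mu=\int\phi(x)\log\frac{|x|}{r\sqrt K}\,d\nu(x).
\]
For a large fixed $L$,
\[
\mathfrak s+p\mu=\log\Big(r^{-p}K^{1-p/2}\,\E\big[|\chi|^p\1_{1/L\le|\chi|\le L}\big]\Big)>0 .
\]
On the other hand, Jensen's inequality gives $\mathfrak s+q\mu\le\log(m(q)/r^q)<0$ for $q\in(\alpha,\beta)$. Hence $\mathfrak s=-\hat p\mu$, where
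\[
\hat p\in(p,\alpha],\quad\mu<0<\mathfrak s\quad\text{in case (I)};\qquad\hat p\in[\beta,p),\quad\mathfrak s<0<\mu\quad\text{in case (II)}.
\]
In both cases, $k=\lceil(1-c+\eps)\log n/\mathfrak s\rceil$ is positive and of order $\log n$. Up to bounded factors,
\begin{equation}\label{eq:k}
e^{-\mathfrak sk}\asymp n^{c-1-\eps},\qquad\Omega:=e^{\mu k}\asymp n^{(c-1-\eps)/\hat p}.
\end{equation}

Independently of $X$, choose a path $P=(o_0,\dots,o_k)$ uniformly among those with $o_0\in V$, $o_k\in U$ and distinct $o_1,\dots,o_{k-1}\in W$. Let $\chi_1,\dots,\chi_k$ be independent with law $\phi\,d\nu$. Let $X'$ be obtained from $X$ by replacing the entry $(o_{j-1},o_j)$ with $\chi_j/\sqrt K$, for $1\le j\le k$.

\begin{lem}\label{lem:tv}
The total variation distance between the laws of $X$ and $X'$ tends to zero.
\end{lem}

\begin{proof}
For an edge $e$, let $\ell_e=\frac nK\1_{X_e\ne0}\,\phi(\sqrt KX_e)$. Given $P$, the law of $X'$ has density $\ell_P=\prod_{e\in P}\ell_e$ with respect to that of $X$. Call $P$ \emph{regular} if the product of the $\ell_e$ along each subpath with $j$ edges is at most $n^{\eps/4}(ne^{-\mathfrak s})^j$, for every $j$. In the planted model, the variables $\log(\ell_e/n)$, $e\in P$, are bounded and i.i.d.\ with mean $-\mathfrak s$. By Kolmogorov's maximal inequality, $P$ is regular w.h.p. Let $\bar\ell$ be the average of $\ell_P\1_{P\text{ regular}}$ over $P$. The density of the law of $X'$ is at least $\bar\ell$, and $\E\bar\ell\to1$. It suffices to show that $\E\bar\ell^2\le1+o(1)$.

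Let $P,P'$ be two independent paths. Their common edges form vertex-disjoint maximal subpaths, with $j_1,\dots,j_d$ edges, say. Integrating over the edges of $P'\setminus P$ and using regularity, we get
\[
\E\big[\ell_P\1_{P\text{ regular}}\,\ell_{P'}\mid P,P'\big]\le\prod_{i=1}^dn^{\eps/4}(ne^{-\mathfrak s})^{j_i}.
\]
There are at most $k^{3d}$ choices for the lengths of these subpaths and their positions in $P$ and $P'$. For each choice, the probability of the required coincidences is at most $1+o(1)$ times a product of factors: $1/n$ for each common vertex in $W$, $1/|V|$ for a common first vertex, and $1/|U|$ for a common last vertex. Here we used $(n/(|W|-k))^k\to1$. A common subpath with $j$ edges therefore contributes $n^{\eps/4}e^{-\mathfrak sj}$ times
\[
\frac1n,\qquad\frac1{|V|},\qquad\frac1{|U|}\qquad\text{or}\qquad\frac n{|U||V|},
\]
according to whether it contains no endpoint, the first only, the last only, or both.

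Each such contribution is at most $n^{-\eps/2}$ for large $n$. In case (I), we have $e^{-\mathfrak sj}\le1$ and the first three numbers are at most $n^{-\eps}$. The fourth occurs only for $j=k$, where \eqref{eq:k} applies. In case (II), we have $e^{-\mathfrak sj}\le e^{-\mathfrak sk}$ and all four numbers are at most $n^{1-c+o(1)}$. We conclude that
\[
\E\bar\ell^2\le1+2\sum_{d\ge1}(k^3n^{-\eps/2})^d=1+o(1). \qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:lower}}
By Lemma \ref{lem:tv}, we may replace $G$ with $G'=(I-X'/z)^{-1}$. Let $w_j=\chi_j/(z\sqrt K)$. Let $\Theta$ be the matrix indexed by $\{0,\dots,k\}$ whose only non-zero entries are $\Theta_{j-1,j}=w_j$, and let $\iota$ be the matrix with columns $e_{o_0},\dots,e_{o_k}$. W.h.p., $X$ vanishes on the edges of $P$, and then $X'/z=Z+\iota\Theta\iota^\star$. Set
\[
T=\Theta(I-\Theta)^{-1},\qquad\mathcal R=\iota^\star G\iota-I,\qquad\mathsf y=y^\star G\iota,\qquad\mathsf x=\iota^\star Gx .
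\]
Thus $T_{ij}=w_{i+1}\cdots w_j$ for $i<j$, and $T_{ij}=0$ otherwise. If $I-\mathcal RT$ is invertible, the Woodbury formula gives
\begin{equation}\label{eq:wood}
y^\star G'x=y^\star Gx+\mathsf y\,T(I-\mathcal RT)^{-1}\mathsf x .
\end{equation}
The first column and the last row of $T$ vanish, so $\mathsf x_0$ and $\mathsf y_k$ do not appear in \eqref{eq:wood}.

The path is independent of $X$, and $[e_i,e_j]_r=n^{-1/\alpha}$. Corollary \ref{cor:size}, Lemma \ref{lem:det} and a union bound give
\begin{equation}\label{eq:inputs}
\|\mathcal R\|\prec n^{-1/\alpha},\qquad\max_{j\ge1}|\mathsf x_j|\prec1,\qquad\max_{i<k}|\mathsf y_i|\prec1,\qquad|\mathsf x_k|\succ1,\qquad|\mathsf y_0|\succ1 .
\end{equation}
By Kolmogorov's inequality, $|T_{ij}|=e^{\mu(j-i)}n^{o(1)}$ uniformly in $i<j$. Hence $\|T\|\prec\max(1,\Omega)$.

In case (II), $1\le\Omega\le Cn^{1/\beta}$, so $\|\mathcal R\|\|T\|\prec n^{1/\beta-1/\alpha}$. In case (I), $\|T\|\prec1$. Since $1-c+\eps<1$, we may then take $p$ so close to $\alpha$ that $(1-c+\eps)/\hat p<1/\alpha$. In both cases $\|\mathcal RT\|\to0$ in probability, and $\|\mathcal R\|\|T\|^2\prec n^{-\delta}\Omega$ for some $\delta>0$. By \eqref{eq:wood},
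\[
\big|y^\star G'x-\zeta_n-\Pi\big|\prec n^{-\delta}\Omega,\qquad\text{where}\quad\Pi=y^\star Gx-\zeta_n+\sum_{i<j}\mathsf y_iT_{ij}\mathsf x_j .
\]

Condition on $X$, $P$ and $w_2,\dots,w_{k-1}$. Then $\Pi$ is affine in each of $w_1$ and $w_k$. The coefficient of $w_1w_k$ is $\mathsf y_0T_{1,k-1}\mathsf x_k$, whose modulus is $\succ\Omega$. The variables $w_1$ and $w_k$ have a fixed atomless law. Using first $w_k$ and then $w_1$, we find that the coefficient of $w_1$ has modulus $\succ\Omega$, and then that $|\Pi|\succ\Omega$. Therefore $|y^\star G'x-\zeta_n|\succ\Omega$.

The vectors $x$ and $y$ were used only through \eqref{eq:inputs}, which remains true if we replace $y$ with $e_{o_0}$, or $x$ with $e_{o_k}$, or both. So $|(G'x)_{o_0}|\succ\Omega$ and $|G'_{o_0o_k}|\succ\Omega$ as well. The three bounds of the proposition thus hold with $\Omega$ in place of $n^\omega$. By \eqref{eq:k}, it remains to let $\eps\to0$, and $p\to\alpha$ or $p\to\beta$. \qed

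\section{Proofs of the remaining results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:smin}}
Write $\beta=\beta(|z|)$. We must show that $\|G\|=n^{1/\beta+o(1)}$. For $q\in(\alpha(|z|),\gamma(|z|))$,
\begin{equation}\label{eq:entrywise}
\|D_X(G-I)\|^q\le\|D_X(G-I)\|_{S_2}^q\le\sum_{i,j}|h_{e_j,e_i}|^q,
\end{equation}
and the last sum has expectation at most $Cn$ by Lemma \ref{lem:frac}. If $\beta\le2$, this and Lemma \ref{lem:det}(a) give $\|G\|\prec n^{1/\beta}$. If $\beta>2$, then $|z|>1$ and Theorem \ref{thm:schatten} applies to every $p\in(2,\beta)$, with the same conclusion.

If $\beta=\infty$, the lower bound follows from $|G_{11}|\succ1$. Otherwise, apply Proposition \ref{prop:lower} with $a=b=1$ and $x=y=(1,\dots,1)$. \qed

\subsection{Proof of Corollary \ref{cor:transient}}
The probability of the event is bounded below by Lemma \ref{lem:det}(b). Let $\mathcal T$ denote the supremum. For $\tilde r>r$, the Laplace transform gives $\|(\tilde rI-X)^{-1}\|\le\mathcal T/(\tilde r-r)$. Theorem \ref{thm:smin} and the continuity of $1/\beta$ yield $\mathcal T\succ n^{1/\beta(r)}$.

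Conversely, Cauchy's formula gives $\mathcal T\le\sup_{|z|=r}\|G(z)\|$. On $|z|>r'$, the function $D_X$ has no zero, has a tight supremum, and equals one at infinity. By Harnack's inequality, $\sup_{|z|=r}1/|D_X|$ is tight. Now let $r'<\tilde r<r$ and $\eps>0$. The function $\log\|D_XG\|$ is subharmonic in $1/z$. On $|z|=\tilde r$, it is at most $C\log n$ w.h.p., by \eqref{eq:entrywise} and Lemma \ref{lem:frac}. By Theorem \ref{thm:smin} and Fubini's theorem, it exceeds $(1/\beta(\tilde r)+\eps)\log n$ only on a part of that circle whose measure tends to zero in probability. Poisson's inequality gives $\sup_{|z|=r}\|D_XG\|\prec n^{1/\beta(\tilde r)}$, and we let $\tilde r\to r$. \qed

\subsection{Proof of Theorem \ref{thm:cloud}}
Fix $r>\rho_0$, and omit it from $\alpha$, $\beta$ and $M_n$.

\medskip\noindent\textbf{Step 1: upper bound.}
We have
\begin{equation}\label{eq:DY}
D_Y=D_X\Big(1-\frac{v^\star Gu}z\Big)=D_X\Big(1-\frac{\tr E}z\Big)-\frac{h_{u,v}}z .
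\end{equation}
By Lemma \ref{lem:frac} and Corollary \ref{cor:size},
\begin{equation}\label{eq:upper}
\sup_{|z|\ge r}|D_Y(z)|\prec M_n\le n^C .
\end{equation}
The same holds at every radius in $(\rho_0,r)$, and $D_Y(\infty)=1$. By the Poisson--Jensen formula, $\log|D_Y|$ is then, near the circle $|z|=r$, the sum of $O(\log n)$ terms $\log|z-\lambda|$ and of a function bounded by $C\log n$. Consequently, w.h.p.,
\begin{equation}\label{eq:L2}
\int_0^{2\pi}\big(\log|D_Y(re^{it})|\big)^2dt\le C\log^2n,
\end{equation}
and this bound is locally uniform in $r$.

\medskip\noindent\textbf{Step 2: the dominant coordinates.}
Let $(k_*,l_*)$ maximize $u^\dn_kv^\dn_lf_r(kl/n)$ over $k,l\ge n^{\delta_0}$, and put $u_*=u^\dn_{k_*}$ and $v_*=v^\dn_{l_*}$. By Assumption \ref{ass:E},
\[
[u,v]_r=n^{o(1)}u_*v_*f_r(k_*l_*/n).
\]
We have $f_r(st)\le s^{1/\alpha}f_r(t)$ for $s\ge1$. Maximality, together with Assumption \ref{ass:E} when $k<n^{\delta_0}$, therefore gives
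\begin{equation}\label{eq:profile}
u^\dn_k\le n^{o(1)}u_*(k_*/k)^{1/\alpha}\qquad\text{for all }k\le k_*,
\end{equation}
and similarly for $v$.

Choose a set $U$ of $\lceil k_*/\log^3n\rceil$ indices whose rank for $u$ lies in $(k_*/2,k_*]$. Choose $V$ in the same way for $v$. If the smaller set is chosen first, the two can be taken disjoint. Let $W$ consist of the remaining indices, except for the $\lceil n/\log^3n\rceil$ largest coordinates of $u$ and of $v$. By \eqref{eq:profile}, the vectors $x=u/u_*$ and $y=v/v_*$ satisfy the hypotheses of Proposition \ref{prop:lower}.

It suffices to prove that every subsequence has a further subsequence along which \eqref{eq:main} holds. We may thus assume that $k_*=n^{a+o(1)}$ and $l_*=n^{b+o(1)}$, and that the maximum defining $M_n$ is always attained by the same term. Put $c=a+b$.

\medskip\noindent\textbf{Step 3: lower bound by a long path.}
Suppose that $M_n=[u,v]_r$, and that $c\le1$ or $\beta\le2$. Then $M_n=u_*v_*n^{\omega+o(1)}$, with $\omega$ as in Section \ref{sec:plant}. For each $z$ with $|z|=r$, Proposition \ref{prop:lower} gives $|v^\star Gu-z|\succ M_n$. By \eqref{eq:DY} and Lemma \ref{lem:det}(a), $|D_Y(z)|\succ M_n$. With \eqref{eq:upper}, this shows that $\log(|D_Y(z)|/M_n)/\log n\to0$ in probability at each point of the circle. Fubini's theorem and \eqref{eq:L2} give \eqref{eq:main}.

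\medskip\noindent\textbf{Step 4: lower bound in the other cases.}
Now either $M_n=\max(1,|\tr E|)$, or $c>1$ and $M_n=u_*v_*n^{(c-1)/2+o(1)}$. Write $D_M(z)=1+d_1(M)/z+d_2(M)/z^2+\cdots$. By \eqref{eq:DY},
\[
d_1(Y)=d_1(X)-\tr E,\qquad d_2(Y)=d_2(X)-d_1(X)\tr E-v^\star Xu,
\]
and $d_1(X)$ and $d_2(X)$ are tight. We claim that
\begin{equation}\label{eq:coef}
\max\{1,|d_1(Y)|,|d_2(Y)|\}\succ M_n .
\end{equation}
This is clear in the first case. In the second, it suffices to show that $|v^\star Xu|\succ M_n$. For a small fixed $\eta>0$, there are $J=n^{c-1+o(1)}$ pairs $(i,j)\in V\times U$ with $|X_{ij}|\ge\eta$. Each gives a term of $v^\star Xu$ of modulus at least $\eta u_*v_*$. Condition on the entries up to their signs, and apply the Littlewood--Offord inequality of Erd\H{o}s \cite{Erdos} to the real or the imaginary parts. The conditional probability that $|v^\star Xu|\le t\eta u_*v_*$ is at most $C(1+t)/\sqrt J$. This proves \eqref{eq:coef}.

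By \eqref{eq:coef} and Cauchy's inequalities, there is a point $z_0$ with $|z_0|=2r$ and $|D_Y(z_0)|\succ M_n$. Let $\eps>0$. W.h.p., the function $\log(n^\eps M_n/|D_Y|)$ is non-negative on $|z|\ge r$ and at most $2\eps\log n$ at $z_0$. It is superharmonic in $1/z$, and the Poisson kernel at $z_0$ is at least $1/3$. Its mean on $|z|=r$ is therefore at most $6\eps\log n$. This gives \eqref{eq:main}.

\medskip\noindent\textbf{Step 5: the eigenvalues.}
Suppose that $\Lambda$ exists. By \eqref{eq:main}, \eqref{eq:L2} and dominated convergence in $r$, we have $\log|D_Y(z)|/\log n\to\Lambda(|z|)$ in $L^1_{\rm loc}(\{|z|>\rho_0\})$, in probability. Taking Laplacians gives the vague convergence. By Jensen's formula,
\[
\frac1{2\pi}\int_0^{2\pi}\log|D_Y(re^{it})|\,dt=\sum_{i=1}^n\log^+\frac{|\lambda_i(Y)|}r .
\]
This is a convex function of $\log r$, with right derivative $-N_n(r)$. Pointwise convergence of convex functions implies convergence of their derivatives wherever the limit is differentiable. This proves the last assertion. \qed

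\subsection{Proof of Theorem \ref{thm:bounded}}
Only (a) remains to be proved. Let $\rho_1<r'<r$. If $\|x\|,\|y\|\le C$, then $x^\dn_ky^\dn_l\le C(kl)^{-1/2}$, so $[x,y]_{r'}\le Cn^{1/\gamma(r')-1}$. Corollary \ref{cor:size} gives
\begin{equation}\label{eq:iso}
\sup_{|z|\ge r'}|h_{x,y}(z)|\prec n^{1/\gamma(r')-1},\qquad\text{where }\gamma(r')>1 .
\end{equation}
Write $E=\mathsf U\mathsf V^\star$, where $\mathsf U$ and $\mathsf V$ have a fixed number $\ell\ge1$ of columns, all of bounded norm. Let $\mathsf H=D_X\mathsf V^\star(G-I)\mathsf U$. Then
\[
D_X^{\ell-1}D_{X+E}=\det\Big(D_X\big(I_\ell-\mathsf V^\star\mathsf U/z\big)-\mathsf H/z\Big),\qquad D_E=\det\big(I_\ell-\mathsf V^\star\mathsf U/z\big).
\]
By \eqref{eq:iso} and Lemma \ref{lem:frac}, $D_X^{\ell-1}(D_{X+E}-D_XD_E)\to0$ in probability, uniformly on $|z|\ge r'$. By Montel's theorem, for each $A$ there is $\delta>0$ with the following property. A holomorphic function on $|z|>r'$ that is bounded by $A$ and equals one at infinity has modulus at least $\delta$ on some circle of radius in $(r',r)$. We divide by $D_X^{\ell-1}$ on that circle and conclude by the maximum principle. \qed

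\subsection{Proof of Theorem \ref{thm:vector}}
Let $\mathcal D$ be the closed disc with center $\theta$ and radius $1/\log n$. By Lemmas \ref{lem:frac} and \ref{lem:det}(a) and Cauchy's estimate, $\sup_{\mathcal D}1/|D_X|$ is tight. Letting $r'$ increase to $|\theta|$ in \eqref{eq:iso}, we get
\begin{equation}\label{eq:disc}
\sup_{z\in\mathcal D}\big(|v^\star Gu-\theta|+|u^\star Gu-1|\big)\prec n^{1/\gamma-1}.
\end{equation}
By \eqref{eq:DY}, the eigenvalues of $Y$ in $\mathcal D$ are the zeros of $z-v^\star G(z)u$. By Rouch\'e's theorem, there is exactly one w.h.p., and it satisfies $|\lambda_n-\theta|\prec n^{1/\gamma-1}$. Since $XG=z(G-I)$, the vector $G(\lambda_n)u$ is a corresponding eigenvector. In view of \eqref{eq:disc}, it remains to show that
\[
\|G(\lambda_n)u\|=n^{1/\gamma-1/2+o(1)} .
\]
For $q\in(\alpha(|\theta|),\gamma)$, Lemma \ref{lem:frac} gives
\[
\E\sup_{\mathcal D}\|D_X(G-I)u\|^q\le\sum_i\E\sup_{\mathcal D}|h_{u,e_i}|^q\le C\|u\|_q^q=Cn^{1-q/2}.
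\]
Hence $\sup_{\mathcal D}\|Gu\|\prec n^{1/\gamma-1/2}$. If $\gamma=2$, the matching lower bound follows from \eqref{eq:disc}. If $\gamma<2$, Proposition \ref{prop:lower} with $a=b=1$ and $x=y=\sqrt n\,u$ gives $\|G(\theta)u\|\succ n^{1/\gamma-1/2}$. By Cauchy's estimate,
\[
\|G(\lambda_n)u-G(\theta)u\|\prec n^{1/\gamma-1}\,n^{1/\gamma-1/2},
\]
which is of smaller order because $\gamma>1$. \qed

\section{Open problems}

Our results identify exponents, and they leave the finer scales undetermined.

\begin{problem}[limit law]
Suppose that $m$ is finite in a neighborhood of $\beta=\beta(|z|)<\infty$. Does $n^{1/\beta}s_n(X^n-zI)$ converge in law? For weights with a density, the tail estimates of \cite{Kesten,Gui} suggest a Weibull limit.
\end{problem}

\begin{problem}[higher rank]
Extend Theorem \ref{thm:cloud} to unbounded deformations of any fixed rank. Several disjoint paths can then be closed into cycles at once, so the minors of $E^n$ should enter the formula.
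\end{problem}

\begin{problem}[assumptions on the weights]
Symmetry was used in \eqref{eq:chaos} and in the Littlewood--Offord bound. Is centering enough? For weights with atoms, short cycles produce deterministic eigenvalues with positive probability, and these values of $z$ must be excluded from Theorem \ref{thm:smin}.
\end{problem}

\begin{problem}[local structure of the clouds]
Describe the outliers of Theorem \ref{thm:cloud} at the scale of their spacing, and the shape of their eigenvectors.
\end{problem}

\begin{thebibliography}{BCGZ22}

\bibitem[AM93]{AM} M.~Aizenman and S.~Molchanov. Localization at large disorder and at extreme energies: an elementary derivation. \emph{Comm. Math. Phys.}, 157, 1993.

\bibitem[BBP05]{BBP} J.~Baik, G.~Ben Arous, and S.~P\'ech\'e. Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices. \emph{Ann. Probab.}, 33, 2005.

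\bibitem[BC16]{BC} C.~Bordenave and M.~Capitaine. Outlier eigenvalues for deformed i.i.d.\ random matrices. \emph{Comm. Pure Appl. Math.}, 69, 2016.

\bibitem[BCGZ22]{BCGZ} C.~Bordenave, D.~Chafa\"i, and D.~Garc\'ia-Zelada. Convergence of the spectral radius of a random matrix through its characteristic polynomial. \emph{Probab. Theory Related Fields}, 182, 2022.

\bibitem[BCN23]{BCN} C.~Bordenave, S.~Coste, and R.~R. Nadakuditi. Detection thresholds in very sparse matrix completion. \emph{Found. Comput. Math.}, 23, 2023.

\bibitem[BvH24]{BvH} T.~Brailovskaya and R.~van Handel. Universality and sharp matrix concentration inequalities. \emph{Geom. Funct. Anal.}, 34, 2024.

\bibitem[Cha19]{Chatterjee} S.~Chatterjee. A general method for lower bounds on fluctuations of random variables. \emph{Ann. Probab.}, 47, 2019.

\bibitem[Cos23]{Coste} S.~Coste. Sparse matrices: convergence of the characteristic polynomial seen from infinity. \emph{Electron. J. Probab.}, 28, 2023.

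\bibitem[CZ26]{CZ} S.~Coste and Y.~Zhu. The spectral edge of sparse directed Erd\H{o}s--R\'enyi graphs. arXiv:2609.18369, 2026.

\bibitem[DES93]{DES} B.~Derrida, M.~R. Evans, and E.~R. Speer. Mean field theory of directed polymers with random complex weights. \emph{Comm. Math. Phys.}, 156, 1993.

\bibitem[DL83]{DL} R.~Durrett and T.~M. Liggett. Fixed points of the smoothing transformation. \emph{Z. Wahrsch. Verw. Gebiete}, 64, 1983.

\bibitem[Erd45]{Erdos} P.~Erd\H{o}s. On a lemma of Littlewood and Offord. \emph{Bull. Amer. Math. Soc.}, 51, 1945.

\bibitem[Gui90]{Gui} Y.~Guivarc'h. Sur une extension de la notion de loi semi-stable. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 26, 1990.

\bibitem[Han24]{Han} Y.~Han. Finite rank perturbation of non-Hermitian random matrices: heavy tail and sparse regimes. arXiv:2407.21543, 2024.

\bibitem[HLN26]{HLN} W.~Hachem, M.~Louvaris, and J.~Najim. Extreme eigenvalues and eigenvectors for finite rank additive deformations of non-Hermitian sparse random matrices. arXiv preprint, February 2026.

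\bibitem[JX03]{JX} M.~Junge and Q.~Xu. Noncommutative Burkholder/Rosenthal inequalities. \emph{Ann. Probab.}, 31, 2003.

\bibitem[Kes73]{Kesten} H.~Kesten. Random difference equations and renewal theory for products of random matrices. \emph{Acta Math.}, 131, 1973.

\bibitem[May72]{May} R.~M. May. Will a large complex system be stable? \emph{Nature}, 238, 1972.

\bibitem[MN21]{MN} F.~L. Metz and I.~Neri. Localization and universality of eigenvectors in directed random graphs. \emph{Phys. Rev. Lett.}, 126, 2021.

\bibitem[Tao13]{Tao} T.~Tao. Outliers in the spectrum of iid matrices with bounded rank perturbations. \emph{Probab. Theory Related Fields}, 155, 2013.

\end{thebibliography}
\end{document}
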